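\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dx}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{PATHWISE SOLVABILITY OF STOCHASTIC INTEGRAL EQUATIONS WITH MEASURABLE DISPERSION FUNCTIONS AND NON-SEMIMARTINGALE INPUTS}
\author{Claude}
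\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Karatzas and Ruf reduced a scalar stochastic integral equation with generalized drift to an ordinary functional equation, for semimartingale inputs and dispersions whose logarithm has finite variation. They asked whether the dispersion may be merely measurable, with locally integrable reciprocal, and whether the input may be a Dirichlet process. We answer both questions. With the local time term read as a Bouleau--Yor integral, the reduction holds under integrability conditions that are necessary for Brownian input. In a Stratonovich form, it holds for every continuous input and every positive dispersion with locally integrable reciprocal. A counterexample shows that uniqueness can fail in the Bouleau--Yor form if one asks only that the solution be a Dirichlet process.
\end{abstract}

\section{Introduction}

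A stochastic integral equation (SIE) on the real line can often be solved without stochastic integration. A change of scale makes the noise additive, and an ordinary equation remains for each path of the noise. This method goes back to Lamperti \cite{La}, Doss \cite{Do} and Sussmann \cite{Su}, who worked with smooth coefficients. Karatzas and Ruf \cite{KR} extended it to the equation
\begin{equation}\label{SIE}
X(\cdot)=x_0+\int_0^{\cdot}\s(X(t))\big[\dx W(t)+\dx\B(t,W,X)\big]-\int_\I L^X(\cdot,\xi)\,\s(\xi)\,\dx\frac1{\s(\xi)}.
\end{equation}
Here the input $W$ is a continuous semimartingale, the drift $\B$ is a non-anticipative functional, $L^X$ is local time, and $\log\s$ is left-continuous and locally of finite variation. By their Theorem~3.2, a process $X$ solves \eqref{SIE} exactly when
\begin{equation}\label{Lamp}
\int_{x_0}^{X(\cdot)}\frac{\dx\xi}{\s(\xi)}=W(\cdot)+\B(\cdot,W,X).
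\end{equation}
The identity \eqref{Lamp} makes sense in much greater generality, and Remark~3.3 of \cite{KR} poses two open problems. The first is to assume only that $1/\s$ is locally integrable; the authors suggest that the last term of \eqref{SIE} should then be a Bouleau--Yor integral with zero quadratic variation. The second is to allow Dirichlet processes as inputs.

We solve both problems, for an arbitrary Borel function $\s>0$. For semimartingale inputs, every solution of the Bouleau--Yor form of \eqref{SIE} satisfies \eqref{Lamp}. The converse holds when $\s$ and $1/\s$ are locally integrable and the drift integral exists (Theorem~\ref{T1}). For Brownian input, these two conditions on $\s$ are necessary. For other inputs the two integrals in \eqref{SIE} need not exist separately, and we use a Stratonovich form defined by Riemann sums. The equivalence with \eqref{Lamp} then holds for \emph{every} continuous input and every $\s$ with locally integrable reciprocal (Theorem~\ref{T2}).

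The main issue is uniqueness. Existence in the semimartingale case rests on change-of-variable formulas of the kind found by Bouleau and Yor \cite{BY}, F\"ollmer, Protter and Shiryaev \cite{FPS}, and Wolf \cite{Wo}. Uniqueness requires a chain rule for an unknown process which need not be a semimartingale. Our notion of solution asks that the integrals of all functions dominated by $1+\s$ be well behaved, and not only the integral of $\s$. Theorem~\ref{T3} shows that some requirement of this kind is needed.

Several earlier results are related. For Brownian input, Bass and Chen \cite{BC} prove pathwise uniqueness for dispersions of H\"older class $C^{1/2}$ and suitable distributional drifts. Flandoli, Russo and Wolf \cite{FRW} and Russo and Trutnau \cite{RT} treat continuous coefficients through a martingale problem. The approach of \cite{RT} is the closest to ours: the singular drift is defined by continuous extension from smooth functions, and certain forward integrals against all such drifts are assumed to exist. Coviello and Russo \cite{CR} obtain existence for Brownian input and continuous $\s$, and well-posedness for several classes of non-semimartingale inputs when $\s$ is more regular. Torres and Viitasaari \cite{TV} allow $\s$ of finite variation, for certain H\"older inputs of order above $1/2$. Pavlyukevich and Shevchenko \cite{PS} study $\s(x)=|x|^\alpha$, where the zero of $\s$ causes non-uniqueness. These papers use different notions of solution, and we do not claim that our uniqueness classes contain theirs. We know of no earlier uniqueness theorem for a general Borel dispersion, even with Brownian input.

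\medskip\noindent
{\bf Overview:} Section~\ref{S2} defines the two forms of the equation. Section~\ref{S3} proves that each is equivalent to an ordinary functional equation (OFE); both proofs use one product rule. Section~\ref{S4} contains examples and the counterexample. Appendix~\ref{App} proves a uniformity lemma.

\section{Setup and notation}\label{S2}

\subsection{Paths and test functions}

We work on a filtered probability space satisfying the usual conditions. A one-point space is allowed, so our results include statements about single paths. We write $\|\zeta\|=\E[1\wedge|\zeta|]$ for a random variable $\zeta$, ``ucp'' for locally uniform convergence in probability, and $\Var$ for total variation.

Fix an open interval $\I$, a point $x_0\in\I$, and a Borel function $\s:\I\to(0,\infty)$. The input $W$ is continuous and adapted, with $W(0)=0$. A \emph{state process} $X$ is adapted, starts at $x_0$, and is continuous and $\I$-valued before its explosion time $\cS(X)=\lim_j\cS_j(X)$. Here $\cS_j(X)$ are the exit times from an increasing sequence of relatively compact open intervals which contain $x_0$ and exhaust $\I$. From time $\cS(X)$ on, $X$ is in a cemetery state. As in \cite{KR}, $\B$ is a progressively measurable functional of time and of the two paths, and vanishes at time zero. We set
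\[
Z(\cdot)=W(\cdot)+\B(\cdot,W,X).
\]
Stopping $(X,Z)$ at $\cS_j(X)$ produces a \emph{confined pair}. By this we mean a pair of continuous adapted processes, started at $(x_0,0)$, whose first component stays in a non-random compact interval $\K\subset\I$.

For a confined pair we use the partitions by which \cite{KR} defines quadratic variation:
\[
\delta_n=2^{-n},\qquad \tau_0^n=0,\qquad \tau_{i+1}^n=\inf\{t\ge\tau_i^n:|X(t)-X(\tau^n_i)|=\delta_n\}.
\]
They are nested in $n$. We consider only $n$ so large that the $\delta_n$-neighborhood of $\K$ lies in a fixed compact interval $\K'\subset\I$. With $n$ and $t$ understood, we write
\[
X_i=X(\tau_i^n),\qquad \Delta_iU=U(\tau^n_{i+1}\wedge t)-U(\tau_i^n\wedge t),
\]
and $\sum_i$ runs over the finitely many $i$ with $\tau_i^n\le t$. The values $X_i$ lie on the grid $x_0+\delta_n\mathbb Z$. A process $U$ has \emph{zero quadratic variation} if $\sum_i(\Delta_iU)^2\to0$ in probability as $n\to\infty$, for each $t$.

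Let $\G$ be the space of Borel functions $f:\I\to\R$ such that $f/(1+\s)$ is locally bounded. We say that $f_k\to f$ \emph{dominatedly} if the convergence is pointwise and $\sup_k|f_k|\in\G$. The monotone class theorem and truncation give the following principle.
\begin{itemize}
\item[(MC)] A linear subspace of $\G$ which contains $C^1(\I)$ and is closed under dominated limits equals $\G$.
\end{itemize}
A linear map $f\mapsto U_f$ from $\G$ to processes is \emph{$\sigma$-additive} if $U_{f_k}\to0$ ucp whenever $f_k\to0$ dominatedly.

\subsection{The Bouleau--Yor interpretation}

Local times are normalized so that $\int_0^t\phi(X)\,\dx\langle X\rangle=2\int\phi(\xi)L^X(t,\xi)\,\dx\xi$. For smooth $\s$, the last term of \eqref{SIE} is $\int\Lambda\,\dx\s$, where $\Lambda=L^X/\s$. Since $\dx\langle X\rangle=\s^2(X)\,\dx\langle Z\rangle$, the integral of $\Lambda$ against $\dx f$, for $f\in C^1(\I)$, is
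\begin{equation}\label{Asmooth}
A_f(\cdot):=\frac12\int_0^\cdot f'(X)\,\s(X)\,\dx\langle Z\rangle .
\end{equation}
Formal integration by parts gives $A_f=-\int f(\xi)\,\dx_\xi\Lambda(\cdot,\xi)$. Following Bouleau and Yor, we define this integral for Borel $f$ by extending \eqref{Asmooth} to a vector measure.

\begin{defn}\label{D1}
Let $W$ be a semimartingale. A state process $X$ \emph{solves the SIE \eqref{SIE}} if $\B(\cdot,W,X)$ is continuous and of finite variation on compact subintervals of $[0,\cS(X))$, and if each stopped pair $(X,Z)$ has the following properties. Here $Z=M+V$ is the canonical decomposition.
\begin{itemize}
\item[(a)] $\int_0^t\s^2(X)\,\dx\langle M\rangle+\int_0^t\s(X)\,|\dx V|<\infty$ for all $t$.
\item[(b)] The map \eqref{Asmooth} has a $\sigma$-additive extension to $\G$, with values in the continuous adapted processes.
\item[(c)] Each $A_f$, $f\in\G$, has zero quadratic variation.
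\item[(d)] $X(\cdot)=x_0+\int_0^\cdot\s(X)\,\dx Z+A_\s(\cdot)$.
\end{itemize}
\end{defn}

Condition (a) says that the stochastic integral in (d) exists. The extension in (b) is unique, by (MC). By (c) and (d), $X$ is a Dirichlet process, that is, a semimartingale plus a process of zero quadratic variation.

\subsection{The Stratonovich interpretation}

For a general continuous input we consider
\begin{equation}\label{Strat}
X(\cdot)=x_0+\int_0^\cdot\s(X(t))\circ\big[\dx W(t)+\dx\B(t,W,X)\big].
\end{equation}
Since $\s$ is only measurable, the Riemann sums use averages in place of point values. A \emph{reference measure} is a Borel measure $m$ on $\I$ which charges every open interval and for which $1+\s$ is locally integrable. Let $m_C(f)$ be the $m$-average of $f$ over $C$. For a confined pair, let $C_i$ be the cell $(X_i,X_i+\delta_n)$ if $\Delta_iX\ge0$, and the cell $(X_i-\delta_n,X_i)$ otherwise. Set
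\[
S^n_f(t)=\sum_i m_{C_i}(f)\,\Delta_iZ,\qquad f\in\G.
\]
For Lebesgue measure these are Wong--Zakai sums: at the times $\tau_i^n$ they equal the integral of $f(\xi)\,\dx z$ along the polygon that interpolates $(X,Z)$. For $m(\dx\xi)=\dx\xi/\s(\xi)$, the interpolation is linear in the scale $\int\dx\xi/\s$ instead.

\begin{defn}\label{D2}
A function $f\in\G$ is \emph{integrable} along a confined pair if $S_f^n$ converges ucp to a continuous process $N_f=:\int_0^\cdot f(X)\circ\dx Z$, and if, for each $t$,
\begin{equation}\label{rem}
\delta_n\sum_i\big|\Delta_iN_f-m_{C_i}(f)\,\Delta_iZ\big|\longrightarrow0\quad\text{in probability.}
\end{equation}
A state process $X$ \emph{solves \eqref{Strat} relative to $m$} if $\B(\cdot,W,X)$ is continuous on $[0,\cS(X))$ and if, for each stopped pair, every $f\in\G$ is integrable and $X=x_0+N_\s$.
\end{defn}

Condition \eqref{rem} is the counterpart of (c). Indeed, the number of terms is at most $1+\delta_n^{-2}\sum_i(\Delta_iX)^2$, so any real numbers $r_i$ satisfy
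\begin{equation}\label{CS}
\Big(\delta_n\sum_i|r_i|\Big)^2\le\Big(\delta_n^2+\sum_i(\Delta_iX)^2\Big)\sum_ir_i^2 .
\end{equation}
If $X$ has finite quadratic variation, \eqref{rem} therefore holds as soon as the sum of the squared remainders tends to zero. For rougher $X$ it is a stronger restriction.

\section{Pathwise solvability}\label{S3}

\subsection{The space transformation}

When $1/\s$ is locally integrable, we put $H(x)=\int_{x_0}^x\dx\xi/\s(\xi)$ and $\Theta=H^{-1}$. These are increasing homeomorphisms between $\I$ and $H(\I)$, and $H$ carries the measure $\dx\xi/\s(\xi)$ to Lebesgue measure. In terms of $\Gamma=H(X)-W$, the identity \eqref{Lamp} is the OFE of \cite{KR}:
\begin{equation}\label{OFE}
\Gamma(t)=\B\big(t,W,\Theta(\Gamma+W)\big),\qquad 0\le t<\widetilde\cS(\Gamma+W).
\end{equation}
Here $\widetilde\cS(\Gamma+W)$ is the explosion time of $\Gamma+W$ in $H(\I)$. It coincides with that of $\Theta(\Gamma+W)$ in $\I$.

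\subsection{Preview of the argument}

To deduce \eqref{Lamp}, one would like to divide the equation by $\s(X)$. The next lemma shows that it is enough to multiply it by $g(X)$ for smooth $g$.

\begin{lem}\label{Ldiv}
Let $(X,Z)$ be a confined pair, and let $f\mapsto N_f$ be $\sigma$-additive with $N_1=Z$. If
\begin{equation}\label{chain}
N_{g\s}(\cdot)=\int_{x_0}^{X(\cdot)}g(\xi)\,\dx\xi\qquad\text{for all }g\in C^1(\I),
\end{equation}
then $\int_{x_0}^{X(\cdot)}\dx\xi/\s(\xi)=Z(\cdot)$. In particular, this integral is finite.
\end{lem}

\begin{proof}
Both sides of \eqref{chain} are continuous under bounded pointwise convergence of $g$. Hence \eqref{chain} holds for all bounded Borel $g$. Take $g=k\wedge(1/\s)$ and let $k\to\infty$. Then $g\s\uparrow1$, so the left side tends to $Z$ ucp. Monotone convergence applies on the right.
\end{proof}

The multiplication by $g(X)$ is justified by the following result, which we prove at the end of this section. We write $\iota(\xi)=\xi$.

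\begin{prop}[{\bf A product rule}]\label{P}
Fix a confined pair. For each $n$, let $f\mapsto E^n_f$ be a $\sigma$-additive map from $\G$ to measurable, locally bounded processes that start at zero. Put $R_i(f)=\Delta_iE_f^n$, and assume the following for every $t$ and $f\in\G$.
\begin{itemize}
\item[(P1)] $R_i(f)=0$ a.s.\ on the event that $f$ is constant on $(X_i-\delta_n,X_i+\delta_n)$.
\item[(P2)] $\delta_n\sum_i|R_i(f)|\to0$ in probability.
\item[(P3)] $E^n_\iota\to K$ ucp, where $K$ is continuous, of finite variation, and $\int_0^t\s(X)\,|\dx K|<\infty$.
\end{itemize}
Then, for all $t$, $f\in\G$ and $g\in C^1(\I)$,
\begin{equation}\label{prod}
E^n_{gf}(t)-\sum_ig(X_i)R_i(f)\longrightarrow\int_0^tg'(X)f(X)\,\dx K\qquad\text{in probability.}
\end{equation}
\end{prop}

\subsection{Relating the SIE to the OFE}

\begin{thm}[{\bf Measurable dispersions}]\label{T1}
Let $W$ be a continuous semimartingale and $\s:\I\to(0,\infty)$ a Borel function.
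\begin{itemize}
\item[(i)] Every solution $X$ of the SIE \eqref{SIE} satisfies \eqref{Lamp} on $[0,\cS(X))$. Thus, if $1/\s$ is locally integrable, $\Gamma=H(X)-W$ is an adapted solution of \eqref{OFE}, continuous and locally of finite variation.
\item[(ii)] Conversely, let $\s$ and $1/\s$ be locally integrable. Let $\Gamma$ be an adapted solution of \eqref{OFE}, continuous and locally of finite variation. Put $X=\Theta(\Gamma+W)$, and let $V$ be the finite variation part of $\Gamma+W$. Then $X$ solves the SIE \eqref{SIE} if and only if
\begin{equation}\label{driftint}
\int_0^t\s(X)\,|\dx V|<\infty,\qquad 0\le t<\cS(X).
\end{equation}
This condition is automatic when $\s$ is locally bounded.
\end{itemize}
\end{thm}

\begin{proof}
By stopping, we may work with a confined pair.

\smallskip\noindent
{\sl Analysis:} Put $I=\int_0^\cdot\s(X)\,\dx Z$. We first identify the quadratic variation of $X$. For $s>0$, let $\tau^n(s)$ be the last $\tau_i^n$ strictly before $s$. These times increase with $n$ to a limit $s_*$, and $X$ is constant on $[s_*,s]$. By (c), almost surely $A_\s(s)=A_\s(s_*)$ for all rational $s$. This extends to all $s$ by continuity, because $s'_*=s_*$ whenever $s_*<s'<s$. By (d), it follows that $I(s)-I(\tau^n(s))\to0$ for all $s$. For continuous $\psi$, It\^o's formula gives
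\[
\sum_i\psi(X_i)(\Delta_iI)^2=\int_0^t\psi\big(X(\tau^n(s))\big)\Big[\dx\langle I\rangle(s)+2\big(I(s)-I(\tau^n(s))\big)\,\dx I(s)\Big].
\]
Dominated convergence, (c) and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{QV}
\sum_i\psi(X_i)(\Delta_iX)^2\longrightarrow\int_0^t\psi(X)\,\s^2(X)\,\dx\langle Z\rangle\qquad\text{in probability.}
\end{equation}

Next we check the hypotheses of Proposition~\ref{P} for $E^n=A$. Condition (P2) follows from (c), \eqref{CS} and \eqref{QV}. By (a), condition (P3) holds with $K=A_\iota=\frac12\int_0^\cdot\s(X)\,\dx\langle Z\rangle$.

For (P1), let $J$ be an open interval and $J'$ an open interval whose closure is compact in $J$. Choose $\chi\in C^1(\I)$ equal to $0$ on $J'$ and to $1$ outside $J$. Consider the functions $h\in\G$ such that, almost surely, $A_{\chi h}$ is constant on every time interval that $X$ spends in $J'$. They include $C^1(\I)$ by \eqref{Asmooth}, and hence all of $\G$ by (MC). If $f$ equals a constant $c$ on $J$, then $A_f=A_{f-c}=A_{\chi(f-c)}$. Letting $J'\uparrow J$, we see that $A_f$ is constant on every time interval that $X$ spends in $J$. Since $A_f$ is continuous, (P1) follows.

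Let $g\in C^1(\I)$. Proposition~\ref{P}, with $f=\s$, gives
\begin{equation}\label{corr}
\sum_ig(X_i)\,\Delta_iA_\s\longrightarrow A_{g\s}(t)-\frac12\int_0^tg'(X)\,\s^2(X)\,\dx\langle Z\rangle .
\end{equation}
As in F\"ollmer's proof of It\^o's formula \cite{Fo}, Taylor expansion shows that
\[
\int_{x_0}^{X(t)}g(\xi)\,\dx\xi=\sum_ig(X_i)\Delta_iI+\sum_ig(X_i)\Delta_iA_\s+\sum_i\Big(\tfrac12g'(X_i)+o(1)\Big)(\Delta_iX)^2,
\]
with $o(1)$ uniform in $i$. The first sum tends to $\int_0^t(g\s)(X)\,\dx Z$. By \eqref{QV}, the limit of the third sum cancels the last term of \eqref{corr}. Thus \eqref{chain} holds for
\[
N_f:=\int_0^\cdot f(X)\,\dx Z+A_f .
\]
This map is $\sigma$-additive by (a) and (b), and $N_1=Z$. Lemma~\ref{Ldiv} gives \eqref{Lamp}.

\smallskip\noindent
{\sl Synthesis:} Condition \eqref{driftint} is necessary, being part of (a). Assume it. We have $Z=\Gamma+W=H(X)$. The local time $L^Z(t,\cdot)$ is c\`adl\`ag with compact support \cite[Theorem~VI.1.7]{RY}, hence bounded. Therefore
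\begin{equation}\label{occ}
\int_0^t\s^2(X)\,\dx\langle Z\rangle=2\int_\K L^Z(t,H(\xi))\,\s(\xi)\,\dx\xi<\infty,
\end{equation}
and (a) holds. For $f\in\G$, define
\begin{equation}\label{Adef}
\Phi_f(\cdot)=\int_{x_0}^{X(\cdot)}\frac{f(\xi)}{\s(\xi)}\,\dx\xi=\int_0^{Z(\cdot)}f(\Theta(y))\,\dx y,\qquad A_f=\Phi_f-\int_0^\cdot f(X)\,\dx Z .
\end{equation}
The map $A$ is $\sigma$-additive and satisfies (d). If $f\in C^1(\I)$, then $f\circ\Theta$ is absolutely continuous, with derivative $(f'\s)\circ\Theta$. The It\^o--Tanaka and occupation formulas then give \eqref{Asmooth}. This proves (b).

It remains to prove (c). By further stopping, assume that $\langle M\rangle$, $\Var(V)$ and the integrals in (a) are bounded by a constant. Let $\pi=(\sigma_i)$ be any partition of $[0,t]$ by stopping times, and put $q_\pi(U)=\sum_i(U(\sigma_{i+1})-U(\sigma_i))^2$. Let $\phi=(f\1_\K)\circ\Theta$, extended by zero to $\R$, and let $\phi^*$ be its uncentered Hardy--Littlewood maximal function. The function
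\[
k(u,v,y)=(v-y)^+-(u-y)^+-\1_{\{u>y\}}(v-u)
\]
is nonnegative, vanishes unless $y$ lies between $u$ and $v$, and has $y$-integral $(v-u)^2/2$. The average of $|\phi|$ between $u$ and $v$ is at most $\phi^*(y)$ for every such $y$. Hence
\[
\Big(\int_u^v\phi(y)\,\dx y\Big)^2\le2\int_\R\phi^*(y)^2\,k(u,v,y)\,\dx y .
\]
The first two terms of $k$ telescope along $\pi$, and the martingale part of the third has mean zero. So, for every $y$,
\[
\E\sum_ik\big(Z(\sigma_i),Z(\sigma_{i+1}),y\big)\le\E|Z(t)|+\E\Var(V).
\]
The maximal inequality in $L^2(\R)$ bounds $\E\,q_\pi(\Phi_f)$ by a multiple of $\int\phi^2\,\dx y=\int_\K f^2/\s\,\dx\xi$. Adding the usual bound for the stochastic integral, we obtain
\[
\sup_\pi\E\,q_\pi(A_f)\le C\bigg(\int_\K\frac{f^2}{\s}\,\dx\xi+\E\int_0^tf^2(X)\,\dx\langle M\rangle+\E\Big(\int_0^t|f(X)|\,|\dx V|\Big)^2\bigg).
\]
Since $(1+\s)^2/\s$ is integrable on $\K$, the right side tends to zero along any sequence $f_k\to0$ that converges dominatedly.

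Now take any sequence of partitions over whose intervals the oscillation of $X$ tends to zero uniformly. The functions $f$ for which $q_\pi(A_f)\to0$ in probability form a subspace of $\G$, which is closed under dominated limits by the last estimate. For $f\in C^1(\I)$, the process $A_f$ is continuous, has finite variation, and is constant on every interval where $X$ is constant. So this subspace contains $C^1(\I)$, and equals $\G$ by (MC). This proves (c).
\end{proof}

\begin{rem}
The synthesis also shows that each $A_f$ has zero quadratic variation along all stopping-time partitions with vanishing mesh. By \eqref{Adef} and Tanaka's formula, $A_f=L^Z(\cdot,H(a))-L^Z(\cdot,H(b))$ for $f=\1_{(a,b]}$. Thus $A_\s$ is the Bouleau--Yor integral $-\int\s(\xi)\,\dx_\xi L^Z(\cdot,H(\xi))$. Under the hypotheses of \cite{KR}, Definition~\ref{D1} yields the same solutions as the definition given there, since both are equivalent to \eqref{OFE}.
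\end{rem}

\begin{thm}[{\bf Arbitrary continuous inputs}]\label{T2}
Let $W$ be any continuous adapted process with $W(0)=0$, and $\s:\I\to(0,\infty)$ a Borel function.
\begin{itemize}
\item[(i)] If $X$ solves \eqref{Strat} relative to some reference measure, then \eqref{Lamp} holds on $[0,\cS(X))$. Thus, if $1/\s$ is locally integrable, $\Gamma=H(X)-W$ is a continuous adapted solution of \eqref{OFE}.
\item[(ii)] Conversely, let $1/\s$ be locally integrable, and let $\Gamma$ be a continuous adapted solution of \eqref{OFE}. Then $X=\Theta(\Gamma+W)$ solves \eqref{Strat} relative to $m(\dx\xi)=\dx\xi/\s(\xi)$.
\end{itemize}
\end{thm}

\begin{proof}
Again we work with a confined pair.

\smallskip\noindent
{\sl Analysis:} Each $S^n$ is $\sigma$-additive, because it involves finitely many cells. We claim that $N$ is $\sigma$-additive too. Write $\|U\|_t=\|\sup_{s\le t}|U(s)|\,\|$, and let $f_k\to0$ dominatedly. Choose $a_k\to\infty$ so slowly that $\|S^{a_k}_{f_k}\|_t\to0$. Then choose $b_k\ge a_k$ with $\|S^{b_k}_{f_k}-N_{f_k}\|_t\to0$. The functionals $p_k(f)=\|S_f^{a_k}-S_f^{b_k}\|_t$ satisfy the hypotheses of Lemma~\ref{LA}. So $p_k(f_k)\to0$, and $\|N_{f_k}\|_t\to0$ as claimed.

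We apply Proposition~\ref{P} to $E^n=N-S^n$. Condition (P2) is \eqref{rem}, and (P3) holds with $K=0$. For (P1), suppose that $f$ equals a constant $c$ on an open interval $J$, and that $X$ stays in $J$ during $[s,s']$. For all large $l$, the cells that contribute to $S^l_f(s')-S_f^l(s)$ lie in $J$, so this difference is $c(Z(s')-Z(s))$. Passing to an almost surely convergent subsequence, we find that $N_f$ has the same increment. With $J=(X_i-\delta_n,X_i+\delta_n)$, continuity gives $\Delta_iN_f=c\,\Delta_iZ=\Delta_iS^n_f$. This is (P1).

Let $g\in C^1(\I)$. Since $E^n_{g\s}(t)\to0$, the proposition yields $\sum_ig(X_i)R_i(\s)\to0$, where
\[
R_i(\s)=\Delta_iX-m_{C_i}(\s)\,\Delta_iZ .
\]
Let $g_n$ be the step function equal to $m_C(g\s)/m_C(\s)$ on each cell $C\subset\K'$. Its value $\gamma_i$ on $C_i$ is a weighted average of $g$, so $|\gamma_i-g(X_i)|\le\delta_n\max_{\K'}|g'|$. By \eqref{rem}, we may replace $g(X_i)$ by $\gamma_i$. This gives
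\[
\int_{x_0}^{X(t)}g_n(\xi)\,\dx\xi-S^n_{g\s}(t)=\sum_i\gamma_iR_i(\s)\longrightarrow0,
\]
which proves \eqref{chain}. Also $N_1=Z$, so Lemma~\ref{Ldiv} gives \eqref{Lamp}.

\smallskip\noindent
{\sl Synthesis:} We have $Z=H(X)$. Put $N_f=\int_{x_0}^{X(\cdot)}f\,\dx m$. On a completed step, $|\Delta_iZ|=m(C_i)$ and $\Delta_iN_f=m_{C_i}(f)\Delta_iZ$ exactly. On the last, unfinished step, each of these two terms is at most $\int_{C_i}|f|\,\dx m$ in absolute value. Hence both $\sup_t|N_f(t)-S^n_f(t)|$ and the sum in \eqref{rem} are at most $2\max_{C\subset\K'}\int_C|f|\,\dx m$, which tends to zero. Finally, $N_\s=X-x_0$.
\end{proof}

\begin{rem}
If $\s$ is continuous and the sums $\sum_i(\Delta_iX)^2$ are bounded in probability, part (ii) also holds relative to Lebesgue measure. Indeed, keep $N_f=\int_{x_0}^{X(\cdot)}f/\s\,\dx\xi$, and let $f_n$ be the step function of Lebesgue averages of $f$. Then $N_f-S^n_f=\int_{x_0}^{X(\cdot)}(f-f_n)/\s\,\dx\xi$, which tends to zero uniformly. Since $f-f_n$ has integral zero over each cell and $1/\s$ is continuous, each completed step contributes $o(\delta_n)$ to the sum in \eqref{rem}, uniformly in $i$. The last step contributes $O(\delta_n)$. This gives \eqref{rem}.
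\end{rem}

\begin{cor}[{\bf Necessary and sufficient conditions}]\label{Cor}
Let $W$ be a Brownian motion and $\B\equiv0$. The SIE \eqref{SIE} has a solution from every $x_0\in\I$ if and only if $\s$ and $1/\s$ are locally integrable. The equation \eqref{Strat} has a solution from every $x_0\in\I$, relative to some reference measure, if and only if $1/\s$ is locally integrable. In both cases the only solution is $\Theta(W)$.
\end{cor}

\begin{proof}
Sufficiency and uniqueness follow from the two theorems. Suppose that a solution exists. Then \eqref{Lamp} holds, and $W$ takes both signs before $T=\cS_1(X)\wedge1$. So $X$ visits both sides of $x_0$, and $1/\s$ is integrable near $x_0$. As $x_0$ is arbitrary, $1/\s$ is locally integrable. For the SIE, condition (a) says that the integral in \eqref{occ} is finite at time $T$. Since $L^W(T,\cdot)$ is continuous and positive at $0$, the function $\s$ is integrable near $x_0$.
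\end{proof}

\subsection*{The proof of Proposition~\ref{P}}

\begin{proof}
Fix $t$. By $\sigma$-additivity and (P2), the functionals $p_n(f)=\|\delta_n\sum_i|R_i(f)|\,\|$ satisfy the hypotheses of Lemma~\ref{LA}. For $0\le F\in\G$, put
\[
\rho(F)=\sup\{p_n(f):\ |f|\le F,\ n\text{ arbitrary}\}.
\]
The lemma shows that $\rho(F_k)\to0$ whenever $F_k\to0$ dominatedly.

\smallskip\noindent
{\sl Step 1: Integrands that change from step to step.} For each grid point $a\in\K$, let $h_a\in\G$ satisfy $|h_a|\le\delta_nF$ on $J_a=(a-\delta_n,a+\delta_n)$. Let $R_i(h_{X_i})$ denote $R_i(h_a)$ on the event $\{X_i=a\}$. We claim that
\begin{equation}\label{key}
\Big\|\sum_i|R_i(h_{X_i})|\,\Big\|\le2\rho(F).
\end{equation}
Split the grid into even and odd points. Within each class the intervals $J_a$ are disjoint. So the functions $h_a\1_{J_a}/\delta_n$ of the two classes add up to two functions $h^0$ and $h^1$, each bounded in absolute value by $F$. By (P1), $R_i(h_{X_i})=\delta_nR_i(h^e)$, where $e$ is the parity of $X_i$. The left side of \eqref{key} is thus at most $p_n(h^0)+p_n(h^1)$.

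\smallskip\noindent
{\sl Step 2: Reduction to smooth $f$.} The left side of \eqref{prod} is
\[
T_n(f)=\sum_iR_i\big((g-g(X_i))f\big).
\]
By \eqref{key}, $\|T_n(f)\|\le2\rho(c|f|)$ for all $n$, where $c=\max_{\K'}|g'|$. The right side of \eqref{prod} is continuous under dominated convergence, by (P3). Hence the functions $f$ that satisfy \eqref{prod} form a subspace closed under dominated limits. By (MC), we may assume that $f\in C^1(\I)$.

Put $\psi=g'f$. There are constants $\varepsilon_n\to0$ such that
\[
\big|(g(\xi)-g(a))f(\xi)-\psi(a)(\xi-a)\big|\le\varepsilon_n\delta_n,\qquad\xi\in J_a .
\]
Since $R_i$ vanishes on constants, \eqref{key} gives $T_n(f)-\sum_i\psi(X_i)R_i(\iota)\to0$ in probability. Taking $h_a(\xi)=\varepsilon(\xi-a)$ in \eqref{key}, we also get $\|\varepsilon\sum_i|R_i(\iota)|\,\|\le2\rho(\varepsilon)$ for all $n$. So the sums $\sum_i|R_i(\iota)|$ are bounded in probability.

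\smallskip\noindent
{\sl Step 3: Passage to the limit.} Write $E^n_\iota=K+U^n$. Clearly $\sum_i\psi(X_i)\Delta_iK\to\int_0^t\psi(X)\,\dx K$. Moreover, $U^n\to0$ ucp, and $\sum_i|\Delta_iU^n|$ is bounded in probability. Fix $l<n$, and group the steps of level $n$ according to the step of level $l$ that contains them. This gives
\[
\Big|\sum_i\psi(X_i)\Delta_iU^n\Big|\le\omega(\delta_l)\sum_i|\Delta_iU^n|+2\nu_l\,\max_\K|\psi|\,\sup_{s\le t}|U^n(s)| .
\]
Here $\omega$ is the modulus of continuity of $\psi$ on $\K$, and $\nu_l<\infty$ is the number of $j$ with $\tau^l_j\le t$. Let $n\to\infty$ and then $l\to\infty$.
\end{proof}

\section{Examples}\label{S4}

\subsection{Bounded measurable drifts}

Let $W$ be a Brownian motion and $\B(\cdot,W,X)=\int_0^\cdot\mathfrak b(t,X(t))\,\dx t$, with $\mathfrak b$ bounded and Borel. Let $1/\s$ be locally integrable, with $H(\I)=\R$. For $Y=\Gamma+W$, the OFE reads
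\[
Y(\cdot)=W(\cdot)+\int_0^\cdot\mathfrak b\big(t,\Theta(Y(t))\big)\,\dx t .
\]
An equation with additive Brownian noise and bounded Borel drift has a pathwise unique strong solution \cite{Zv}. If $\s$ is locally integrable, \eqref{driftint} follows from \eqref{occ}. So, by Theorem~\ref{T1}, the SIE \eqref{SIE} has a unique solution; it is strong and does not explode.

Davie \cite{Da1} proved that, for almost every Brownian path, the equation for $Y$ has exactly one continuous solution. Apply Theorem~\ref{T2} on a one-point probability space. It shows that, for almost every fixed Brownian path, \eqref{Strat} has exactly one solution relative to $\dx\xi/\s$. No adaptedness and no integrability of $\s$ are required here.

\subsection{A Dirichlet input for which the It\^o sums diverge}

Take $\I=\R$, $x_0=0$, $\B\equiv0$ and $\s=1+\1_{(0,\infty)}$. Let the deterministic input $W$ consist, on each interval $[2^{-k},2^{1-k}]$ with $k\ge1$, of $3^k$ tents of height $2^{-k}$. It has finite $q$-variation for $q>\log_23$, and so is a Dirichlet process with zero quadratic variation. The solution of \eqref{Strat} is $X=2W$, whose local time vanishes. In the It\^o sum $\sum_i\s(X_i)\Delta_iW$ at $t=1$, every step from $0$ to $\delta_n$ has weight $1$ instead of $2$. There are at least $3^n$ such steps, so the sum is at most $-3^n\delta_n/2$, which tends to $-\infty$. This is why Theorem~\ref{T2} does not split the integral as in \eqref{SIE}.

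\subsection{A counterexample}

One might hope to weaken (c), and to ask only that $X$ be a Dirichlet process, that is, that the single process $A_\s$ have zero quadratic variation. The resulting uniqueness statement is false.

\begin{thm}\label{T3}
Let $\I=\R$, $x_0=0$ and $\B\equiv0$. There are a Borel function $\s\ge1$, equal to $1$ outside a countable set, a Brownian motion $W$ on some filtered probability space, and a continuous adapted process $X$ with the following properties. Conditions (a), (b) and (d) of Definition~\ref{D1} hold. The process $A_\s$ has finite $q$-variation on compact intervals for every $q>1$, and zero quadratic variation. Yet, almost surely, $X$ differs from the solution $\Theta(W)=W$.
\end{thm}

We begin with a deterministic construction. It is an iteration in the style of convex integration. Small, rapid loops were used to produce non-uniqueness for rough equations by Davie \cite{Da2}.

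\begin{lem}\label{Ldet}
There are a bounded countable set $D\subset\R$ and continuous maps $x:[0,1]\to\R$ and $u=(u_p)_{p\in D}:[0,1]\to\ell^1(D)$, vanishing at $0$, such that:
\begin{itemize}
\item[(i)] $x(1)=1$, and $x$ has finite $q$-variation for every $q>1$;
\item[(ii)] each $u_p$ has finite variation, and $\dx u_p$ is carried by $\{x=p\}$;
\item[(iii)] $x=\sum_pu_p$.
\end{itemize}
\end{lem}

\begin{proof}
Call $(x,u)$ \emph{admissible} if it has finitely many sites $p$, if $x$ and the $u_p$ are continuous, piecewise linear and zero at $0$, if $x(1)=1$, and if $u_p$ varies only on intervals where $x\equiv p$. Its \emph{defect} is $d=x-\sum_pu_p$, and we put $\eta=\max|d|$. We start from $x(s)=s$ and $u=0$, for which $\eta=1$.

Given an admissible pair and $\theta>0$, choose a partition $0=s_0<\dots<s_J=1$ of mesh at most $\theta$ that includes all breakpoints. Choose distinct new sites $p_0,\dots,p_J$ with $|p_j-x(s_j)|\le\theta/J$. We define a new admissible pair $(\tilde x,\tilde u)$, started at zero, by successive linear moves on each $[s_{j-1},s_j]$. First, repeat the following four times:
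\begin{quote}
move $\tilde x$ to $p_{j-1}$ and, while it rests there, subtract $d(s_{j-1})/4$ from $\tilde u_{p_{j-1}}$; then move $\tilde x$ to $p_j$ and, while it rests there, add $d(s_j)/4$ to $\tilde u_{p_j}$.
\end{quote}
Finally, move $\tilde x$ to $x(s_j)$. If an old coordinate $u_p$ varies on $[s_{j-1},s_j]$, then $p=x(s_j)$, and we make the same change in $\tilde u_p$.

By induction on $j$, at time $s_j$ the path $\tilde x$ and the old coordinates have their former values. The coordinate $p_j$ equals $d(s_j)$, and the other new coordinates vanish. During $[s_{j-1},s_j]$, the coordinates $p_{j-1}$ and $p_j$ equal
\[
(1-r/4)\,d(s_{j-1})\quad\text{and}\quad(r'/4)\,d(s_j),\qquad\text{where }0\le r'\le r\le4,\quad r-r'\le1 .
\]
Consequently, as $\theta\to0$,
\[
\max|\tilde x-x|=o(1),\qquad\max\|\tilde u-u\|_{\ell^1}\le\eta+o(1),\qquad\max|\tilde d|\le\eta/4+o(1).
\]
Each old coordinate keeps its total variation, and $\Var(\tilde x)\le7\Var(x)+o(1)$. The $q$-th power of the $q$-variation norm of a function $h$ is at most $(2\max|h|)^{q-1}\Var(h)$. So $\tilde x-x\to0$ in $q$-variation for each $q>1$.

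Now iterate. At the $n$-th stage, take $\theta$ so small that the new defect and the $(1+1/n)$-variation norm of $\tilde x-x$ are at most $2^{-n}$, and $\max\|\tilde u-u\|_{\ell^1}\le2^{2-n}$. The pairs converge uniformly, and the limit satisfies (i) and (iii). Each limiting coordinate $u_p$ has finite variation. On a compact interval where the limit $x$ avoids $p$, so do all late approximations, and hence $u_p$ is constant there. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $D$, $x$ and $u$ from the lemma. Put $\s=1$ outside $D$. On $D$, choose $\s(p)\ge1$ so large that $\sum_p\Var(u_p)/\s(p)\le1/2$, and set
\[
z=\sum_{p\in D}\frac{u_p}{\s(p)} .
\]
The measures $\dx u_p$ are mutually singular, so $u$ and $x$ are constant on every interval where $z$ is constant. We may therefore reparametrize all three by the total variation of $z$. They are then defined on an interval $[0,\bar s]$, with $x(\bar s)=1$ and $z(\bar s)\le1/2$. Moreover, $\dx z=e(s)\,\dx s$ for a Borel function $e$ with values $\pm1$. Beyond $\bar s$, extend $x,u,z$ as constants and put $e=1$.

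Let $\beta$ be a Brownian motion and $\lambda$ its running maximum. Define
\[
W(\cdot)=\int_0^\cdot e(\lambda)\,\dx\beta,\qquad X=W+(x-z)(\lambda).
\]
By L\'evy's theorem, $W$ is a Brownian motion. The Az\'ema--Yor formula \cite{AY} states that
\[
W=\int_0^{\lambda}e(s)\,\dx s-e(\lambda)(\lambda-\beta);
\]
it follows from integration by parts for smooth $e$, and then from the monotone class theorem. Thus $W=z(\lambda)$ on the support of $\dx\lambda$, as long as $\lambda\le\bar s$.

The process $X-W$ is constant on each excursion interval of $\lambda-\beta$, and these intervals cover almost all times. Almost surely, a Brownian path spends zero time at every level. Hence $X(t)\notin D$ for almost every $t$, and (a) holds. For $f\in\G$, set
\begin{equation}\label{Aex}
A_f(t)=\int_{x(\lambda(t))}^{X(t)}f(\xi)\,\dx\xi+\sum_{p\in D}\frac{f(p)}{\s(p)}\,u_p(\lambda(t))-\int_0^tf(X)\,\dx W .
\end{equation}
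The ratio $f/\s$ is bounded on $D$. The range of $u$ is compact in $\ell^1(D)$, so the tails of $\sum_p|u_p|$ are uniformly small. It follows that each $A_f$ is continuous and adapted, and that $A$ is $\sigma$-additive.

We check that \eqref{Aex} extends \eqref{Asmooth}. Let $f\in C^1(\R)$, and let $F$ be its primitive with $F(0)=0$. Approximate $x$ uniformly by Lipschitz functions $x^k$ that vanish at $0$ and are constant beyond $\bar s$. The semimartingale $X^k=W+(x^k-z)(\lambda)$ equals $x^k(\lambda)$ wherever its drift acts. It\^o's formula therefore gives
\[
F(X^k(t))=\int_0^tf(X^k)\,\dx W+\frac12\int_0^tf'(X^k)\,\dx s+F\big(x^k(\lambda(t))\big)-\int_0^{\lambda(t)}f(x^k)\,\dx z .
\]
Let $k\to\infty$. By (ii) of the lemma, the last integral converges to the sum in \eqref{Aex}. Hence $A_f=\frac12\int_0^\cdot f'(X)\,\dx s$. This is \eqref{Asmooth}, because $\s(X)=1$ at almost every time. So (b) holds.

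Taking $f=\s$ in \eqref{Aex} and using (iii) of the lemma, we find
\[
A_\s=X-x(\lambda)+x(\lambda)-W=X-W=(x-z)(\lambda).
\]
This proves (d), and shows that $A_\s$ has finite $q$-variation for every $q>1$. Since $X$ is constant on no interval, the mesh of its partitions tends to zero, and $A_\s$ has zero quadratic variation. Once $\lambda$ has reached $\bar s$, we have $X-W\ge1/2$.
\end{proof}

\begin{rem}
The dispersion in Theorem~\ref{T3} satisfies both integrability conditions of Corollary~\ref{Cor}, but it is not locally bounded. We do not decide whether (c) can be weakened in this way for locally bounded $\s$.
\end{rem}

\appendix
\section{Appendix: A uniformity lemma}\label{App}

The following is a version of the Vitali--Hahn--Saks theorem; compare \cite{BJ}. We include a proof, by the classical sliding hump method, because convergence in probability is not locally convex.

\begin{lem}\label{LA}
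Let $p_n:\G\to[0,\infty)$ be subadditive and even. Suppose that
\begin{itemize}
\item[(1)] for each $n$, $p_n(f_k)\to0$ whenever $f_k\to0$ dominatedly;
\item[(2)] for each $f\in\G$, $p_n(f)\to0$ as $n\to\infty$.
\end{itemize}
Then $\sup_np_n(f_k)\to0$ whenever $f_k\to0$ dominatedly.
\end{lem}

\begin{proof}
Suppose not. By (1), after passing to subsequences of the functions and of the functionals, we may assume that $p_k(f_k)>4\varepsilon$ for all $k$ and some $\varepsilon>0$. Put $G_k=\sup_{j\ge k}|f_j|$, so that $G_k\downarrow0$ dominatedly. By (1), for each $n$,
\begin{equation}\label{tail}
\sup\{p_n(h):|h|\le2G_k\}\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}

We choose indices $1=k_1<k_2<\cdots$ and functions $h_j$ inductively. Given $k_j$, note that $f_{k_j}\1_{\{2G_l\le G_{k_j}\}}\to f_{k_j}$ dominatedly as $l\to\infty$. So there is $l>k_j$ such that
\[
h_j:=f_{k_j}\1_{\{2G_l\le G_{k_j}\}}\quad\text{satisfies}\quad p_{k_j}(h_j)>3\varepsilon .
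\]
By (2) and \eqref{tail}, we can then take $k_{j+1}\ge l$ so large that
\[
p_{k_{j+1}}(h_1+\dots+h_j)<\varepsilon,\qquad\text{and}\qquad p_{k_j}(h)<\varepsilon\ \text{ whenever }|h|\le2G_{k_{j+1}} .
\]
By construction, $|h_j|\le2(G_{k_j}-G_{k_{j+1}})$. Hence $h=\sum_jh_j$ belongs to $\G$, and $\sum_{i>j}|h_i|\le2G_{k_{j+1}}$. Subadditivity gives $p_{k_j}(h)>3\varepsilon-\varepsilon-\varepsilon$ for every $j$, which contradicts (2).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AY} Az\'ema, J. and Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, 90--115.

\bibitem{BC} Bass, R.~F. and Chen, Z.-Q. (2001). Stochastic differential equations for Dirichlet processes. \emph{Probab. Theory Related Fields} 121, 422--446.

\bibitem{BY} Bouleau, N. and Yor, M. (1981). Sur la variation quadratique des temps locaux de certaines semimartingales. \emph{C. R. Acad. Sci. Paris} 292, 491--494.

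\bibitem{BJ} Brooks, J.~K. and Jewett, R.~S. (1970). On finitely additive vector measures. \emph{Proc. Nat. Acad. Sci. USA} 67, 1294--1298.

\bibitem{CR} Coviello, R. and Russo, F. (2007). Nonsemimartingales: stochastic differential equations and weak Dirichlet processes. \emph{Ann. Probab.} 35, 255--308.

\bibitem{Da1} Davie, A.~M. (2007). Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.}, rnm124.

\bibitem{Da2} Davie, A.~M. (2007). Differential equations driven by rough paths: an approach via discrete approximation. arXiv:0710.0772.

\bibitem{Do} Doss, H. (1977). Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 99--125.

\bibitem{FRW} Flandoli, F., Russo, F. and Wolf, J. (2003). Some SDEs with distributional drift. Part I: General calculus. \emph{Osaka J. Math.} 40, 493--542.

\bibitem{Fo} F\"ollmer, H. (1981). Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, 143--150.

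\bibitem{FPS} F\"ollmer, H., Protter, P. and Shiryaev, A.~N. (1995). Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} 1, 149--169.

\bibitem{KR} Karatzas, I. and Ruf, J. (2016). Pathwise solvability of stochastic integral equations with generalized drift and non-smooth dispersion functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 915--938.

\bibitem{La} Lamperti, J. (1964). A simple construction of certain diffusion processes. \emph{J. Math. Kyoto Univ.} 4, 161--170.

\bibitem{PS} Pavlyukevich, I. and Shevchenko, G. (2020). Stratonovich stochastic differential equation with irregular coefficients: Girsanov's example revisited. \emph{Bernoulli} 26, 1381--1409.

\bibitem{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd edition. Springer.

\bibitem{RT} Russo, F. and Trutnau, G. (2007). Some parabolic PDEs whose drift is an irregular random noise in space. \emph{Ann. Probab.} 35, 2213--2262.

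\bibitem{Su} Sussmann, H.~J. (1978). On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 19--41.

\bibitem{TV} Torres, S. and Viitasaari, L. (2019). Stochastic differential equations with discontinuous diffusions. arXiv:1908.03183.

\bibitem{Wo} Wolf, J. (1997). Transformations of semimartingales and local Dirichlet processes. \emph{Stochastics Stochastics Rep.} 62, 65--101.

\bibitem{Zv} Zvonkin, A.~K. (1974). A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR Sbornik} 22, 129--149.

\end{thebibliography}
\end{document}
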